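\documentclass{amsart}
\usepackage{amsfonts,bm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\m}{\bm{m}}
\newcommand{\mt}{\tilde{\bm{m}}}
\newcommand{\mh}{\hat{\bm{m}}}
\newcommand{\M}{\bm{M}}
\newcommand{\Mh}{\hat{\bm{M}}}
\newcommand{\e}{\bm{e}}
\newcommand{\g}{\bm{g}}
\newcommand{\w}{\bm{w}}
\newcommand{\z}{\bm{z}}
\newcommand{\F}{\bm{F}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bv}{\bm{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unconditional convergence of projection methods for the LL equation]{Unconditional Convergence of Second-order Semi-implicit Projection Methods for the Landau-Lifshitz Equation, Uniformly in the Damping}
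\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a linear finite difference method for the Landau-Lifshitz equation that combines the second-order backward differentiation formula, extrapolation, and a point-wise projection onto the sphere. Chen, Wang and Xie proved an $\mathcal O(k^2+h^2)$ error bound in the discrete $H^1$ norm when the time step $k$ and the mesh size $h$ are small and $k\le Ch$. We prove this bound for all $k$ and $h$, under the same regularity hypothesis. The reason is geometric: the intermediate magnetization never enters the open unit ball, whatever the data and the step-sizes. For smooth solutions and accurate starting values, we then obtain the rate $\mathcal O(k^2+h^2)$ in discrete Sobolev norms of every order, and hence in the maximum norm for the magnetization and its gradient. These estimates need no step-size condition either, and they are uniform in the damping parameter down to and including zero. They also cover the variant used in micromagnetic simulations, whose backward difference contains the projected values.
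\end{abstract}

\maketitle

\section{Introduction}

The Landau-Lifshitz (LL) equation describes how the magnetization of a ferromagnet evolves. It is quasilinear, its solution takes values in the unit sphere, and it loses its parabolic character as the damping parameter $\alpha$ tends to zero. For $\alpha>0$, global weak solutions were constructed in \cite{AS} and local strong solutions in \cite{CF}. For $\alpha=0$ it is the Schr\"odinger map equation, for which local smooth solutions go back to \cite{SSB}.

Numerical methods treat the length constraint in several ways. The mid-point scheme \cite{BP} conserves the length, but needs a nonlinear solver. The linearly implicit finite element methods in \cite{AFKL,Gao,YJ} keep the length only approximately; their optimal error estimates are free of step-size coupling in the case of \cite{Gao,YJ}. Projection methods \cite{Alouges,EW} solve a linear problem for an intermediate field $\mt$ and then normalize it.

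The normalization is hard to control in an error analysis, and this usually leads to a relation between the time step $k$ and the mesh size $h$. An, Gao and Sun \cite{AGS} treated the Euler projection scheme for $h^2\le k\le h^{1+\epsilon}$ and the Crank-Nicolson scheme for $k$ comparable to $h$. For the harmonic map heat flow, Gui, Li and Wang \cite{GLW} needed only $k\ge\kappa h^{r+1}$, with elements of degree $r$. Li, Li, Wang and Yang \cite{LLWY} analyzed the first-order analogue of the schemes considered here, assuming $h^2\lesssim k\lesssim h^{1+\epsilon}$ in 3-D. Recently Cai and Yang \cite{CY} removed the coupling for a first-order projection method for the harmonic map heat flow, with an $\mathcal O(k+h^2)$ bound in $L^2$. Higher-order normalized schemes were analyzed in \cite{HLLS}, without spatial discretization and with positive damping.

Our starting point is the work of Chen, Wang and Xie \cite{CWX}, which presents two projection schemes based on the second-order backward differentiation formula (BDF2). In Scheme I the backward difference contains the earlier intermediate fields. In Scheme II, used for simulations in \cite{XGWZC}, it contains their projections. The main result of \cite{CWX}, Theorem 2.2 there, is an $\mathcal O(k^2+h^2)$ estimate in $H_h^1$ for Scheme I, with $\alpha>0$, small step-sizes and $k\le Ch$. The last condition serves to recover a $W_h^{1,\infty}$ bound by an inverse inequality. No convergence result is given there for Scheme II.

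In this work we prove the following, for all $k$ and $h$.
\begin{enumerate}
\item Both schemes satisfy $|\mt|\ge1$ at every grid point, so the projection is always defined. Scheme I is energy stable (Theorem \ref{thm:length}).
\item The $H_h^1$ estimate of \cite{CWX} holds under the regularity hypothesis stated there, and the error is bounded linearly by arbitrary starting errors. With one more derivative the constant is uniform as $\alpha\to0$ (Theorem \ref{thm:H1}).
\item For smooth solutions, both schemes converge at the rate $k^2+h^2$ in $H_h^s$ for arbitrarily large $s$, and thus in $W_h^{1,\infty}$, uniformly for $0\le\alpha\le\alpha_0$ (Theorem \ref{thm:Hs}).
\end{enumerate}

For first-order schemes, $|\mt|\ge1$ follows from Pythagoras' theorem and is a familiar tool \cite{Alouges,CY,LLWY}. For Scheme I we derive it from an exact recursion for $|\mt|$, whose coefficient can change sign but whose solution kernel is positive. Related length identities for BDF2 without projection are due to Akrivis, Bartels and Palus \cite{ABP}. Testing the error equation with the discrete Laplacian of the error is taken from \cite{CWX}. For higher norms we apply powers of the spatial operator of the scheme to the error. This is a form of the classical device of replacing space derivatives by time derivatives, see \cite{SSB}. It controls only the tangential part of the error, and the length recursion supplies the normal part.

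Section \ref{sec:main} contains the schemes, the preliminary estimates, and the three theorems with their proofs. Section \ref{sec:examples} gives two examples concerning the starting values, and Section \ref{sec:conclusions} concludes.

\section{Main theoretical results}\label{sec:main}

Let $\Omega=(0,1)^d$ with $d\in\{1,2,3\}$, and fix $T>0$ and $\alpha_0>0$. For $0\le\alpha\le\alpha_0$ and $\ba,\bv\in\mathbb R^3$, put
\[
A(\ba)\bv=-\ba\times\bv-\alpha\,\ba\times(\ba\times\bv).
\]
The LL equation on $\Omega\times[0,T]$ is
\begin{equation}\label{LL}
\m_t=A(\m)\Delta\m,\qquad |\m|=1,\qquad \partial_\nu\m|_{\partial\Omega}=0 .
\end{equation}
We shall use the identities
\begin{equation}\label{alg}
\ba\cdot A(\ba)\bv=0,\qquad \bv\cdot A(\ba)\bv=\alpha|\ba\times\bv|^2,
\end{equation}
and, for $\ba\ne0$,
\begin{equation}\label{inv}
\bv=Q(\ba)\bv+B(\ba)A(\ba)\bv,
\end{equation}
where
\[
Q(\ba)\bv=\frac{(\ba\cdot\bv)\ba}{|\ba|^2},\qquad
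B(\ba)\w=\frac{\alpha\w+|\ba|^{-2}\ba\times\w}{1+\alpha^2|\ba|^2}.
\]
Identity \eqref{inv} is clear for $\bv$ parallel to $\ba$. For $\bv\perp\ba$ it follows from $A(\ba)\bv=-\ba\times\bv+\alpha|\ba|^2\bv$.

\subsection{Finite difference discretization and the two schemes}

Let $h=1/N$ with $N\in\mathbb N$, and let $0<k\le T$. Time indices always satisfy $nk\le T$. As in \cite{CWX}, the grid points are the centers of the $N^d$ cells of side $h$, and $\Delta_h$ is the $(2d+1)$-point Laplacian. Each ghost value equals the adjacent interior value. For a sequence $v^n$ we write
\begin{gather*}
\delta v^n=v^n-v^{n-1},\qquad \hat v^n=2v^{n-1}-v^{n-2},\qquad \delta^2v^n=v^n-\hat v^n,\\
Dv^n=\frac{3v^n-4v^{n-1}+v^{n-2}}{2k}.
\end{gather*}
The starting values are grid functions $\m^0,\m^1$ of unit length, and we set $\mt^0=\m^0$, $\mt^1=\m^1$. For $n\ge2$, with $\mh^n=2\m^{n-1}-\m^{n-2}$, the intermediate field is determined by one of the linear systems
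\begin{align}
\text{Scheme I:}\qquad&\frac{3\mt^n-4\mt^{n-1}+\mt^{n-2}}{2k}=A(\mh^n)\Delta_h\mt^n,\label{SI}\\
\text{Scheme II:}\qquad&\frac{3\mt^n-4\m^{n-1}+\m^{n-2}}{2k}=A(\mh^n)\Delta_h\mt^n.\label{SII}
\end{align}
In both cases the step ends with the projection
\[
\m^n=\mt^n/|\mt^n| .
\]
Note that $1\le|\mh^n|\le3$.

\subsection{Notation and preliminary estimates}

We extend grid functions evenly across the faces of $\Omega$, to the periodic grid $\mathbb T_h$ with $(2N)^d$ points on $\mathbb T=(\mathbb R/2\mathbb Z)^d$. This reproduces the ghost values, so $\Delta_h$ becomes the periodic discrete Laplacian. From now on we work on $\mathbb T_h$.

\begin{definition}[Discrete norms]
Let $\overline f$ be the average of $f$ over $\mathbb T_h$, and $\langle f,g\rangle=\overline{f\cdot g}$. Let $\partial_i^\pm$ be the forward and backward difference quotients, and $\nabla_h=(\partial_1^+,\dots,\partial_d^+)$. For an integer $l\ge0$, the $H_h^l$ norm is given by
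\[
\|f\|_l^2=\sum_{|\gamma|\le l}\big\langle(\partial^+)^\gamma f,(\partial^+)^\gamma f\big\rangle .
\]
The maximum norm is $\|\cdot\|_\infty$. For even functions, $\|\cdot\|_0$ and $\|\cdot\|_1$ are the $\ell^2$ and $H^1_h$ norms of \cite{CWX}.
\end{definition}

\begin{definition}[Regularity classes]
For an integer $s\ge0$, a solution $\m_e$ of \eqref{LL} satisfies $(R_s)$ if
\[
\m_e\in C^3([0,T];C^s(\overline\Omega))\cap L^\infty(0,T;C^{s+4}(\overline\Omega)).
\]
We denote the grid values of $\m_e(\cdot,nk)$ by $\M^n$, and put $\eps=k^2+h^2$.
\end{definition}

The hypothesis of \cite[Theorem 2.2]{CWX} is $(R_0)$. Constants $C$ may depend on $T$, $\alpha_0$, the Sobolev indices, the norm of $\m_e$ in the assumed class, and the bounds named in each statement. They never depend on $k$, $h$ or $n$, and they depend on $\alpha$ only where we say so.

The maps $\bv\mapsto\bv/|\bv|$ and $\bv\mapsto|\bv|$ will be estimated only for $|\bv|\ge1$, and $A,B,Q$ only for $1\le|\ba|\le3$. By means of cut-offs, we regard them as restrictions of smooth maps on $\mathbb R^3$ whose derivatives of each positive order are bounded, uniformly in $\alpha$.

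\begin{lemma}[Discrete Sobolev calculus]\label{lem:calc}
\leavevmode
\begin{enumerate}
\item[(a)] For $l\ge0$ and $\mu>0$,
\begin{gather*}
\|f\|_0\le|\overline f|+C\|\nabla_hf\|_0,\qquad \|f\|_\infty\le C\|f\|_2,\\
\|f\|_{l+1}\le Ch^{-1}\|f\|_l,\qquad \|f\|_{l+2}\le C(\|\Delta_hf\|_l+\|f\|_0),\\
\|f\|_{l+1}^2\le C\|f\|_l\|f\|_{l+2},\qquad \|f\|_l\le\mu\|f\|_{l+1}+C_\mu\|f\|_0 .
\end{gather*}
\item[(b)] If $l_1,l_2\ge l$ and $l_1+l_2\ge l+2$, then $\|fg\|_l\le C\|f\|_{l_1}\|g\|_{l_2}$. If $s\ge3$, then $\||f|^2\|_s\le C\|f\|_{s-1}\|f\|_s$.
\item[(c)] Let $s\ge3$, let $\Phi$ be smooth, and let $\|f\|_s,\|g\|_s\le K$. Then $\|\Phi(f)\|_s\le C$, and $\|\Phi(f)-\Phi(g)\|_l\le C\|f-g\|_l$ for $0\le l\le s$.
\item[(d)] Let $\Phi$ have bounded first and second derivatives, and let $\|\nabla_hg\|_\infty\le K$. Then $\|\Phi(f)-\Phi(g)\|_1\le C\|f-g\|_1$ for every $f$.
\end{enumerate}
In (c) and (d), $C$ depends on $\Phi$ through bounds for finitely many derivatives.
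\end{lemma}

\begin{proof}
(a) Write $f=\sum f_\xi e^{\mathrm i\pi\xi\cdot x}$, with $\xi\in\mathbb Z^d$ and $-N<\xi_i\le N$. The symbol of $1-\Delta_h$ is
\[
\lambda_\xi^2=1+4h^{-2}\sum_i\sin^2(\pi\xi_ih/2),\qquad 1+4|\xi|^2\le\lambda_\xi^2\le Ch^{-2}.
\]
The quantity $\|f\|_l^2$ is uniformly equivalent to $\sum\lambda_\xi^{2l}|f_\xi|^2$, and $\sum\lambda_\xi^{-4}\le C$ because $d\le3$. This gives (a). The Hausdorff-Young and H\"older inequalities also give $\|f\|_{\ell^4}\le(\sum|f_\xi|^{4/3})^{3/4}\le C\|f\|_1$.

(b) A difference quotient of $fg$ of order at most $l$ is a sum of products of translates of $(\partial^+)^\gamma f$ and $(\partial^+)^{\gamma'}g$, with $|\gamma|+|\gamma'|\le l$. The numbers $l_1-|\gamma|$ and $l_2-|\gamma'|$ are nonnegative and their sum is at least two. We therefore estimate either one factor in $\ell^\infty$ and the other in $\ell^2$, or both in $\ell^4$. For the second claim, apply the first with $l=l_1=l_2=s-1$ to $\partial_i^+|f|^2$, which is the product of $\partial_i^+f$ with the sum of $f$ and a translate of $f$.

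(c) We prove $\|\Phi(f)\|_l\le C$ by induction on $l\le s$, for all $\Phi$ and $f$ at once. The case $l=0$ follows from (a). We have
\[
\partial_i^+\Phi(f)=\int_0^1\Phi'(f+\mu h\partial_i^+f)\,d\mu\;\partial_i^+f,
\]
and the argument of $\Phi'$, a convex combination of $f$ and a translate, has $H_h^s$ norm at most $K$. For $l\le s-1$, part (b) with $l_1=l$ and $l_2=s-1$ takes us from $l$ to $l+1$. The Lipschitz bound follows from (b) and $\Phi(f)-\Phi(g)=\int_0^1\Phi'(g+\mu(f-g))\,d\mu\,(f-g)$.

(d) The map $\Psi(y,e)=\Phi(y+e)-\Phi(y)$ satisfies $|\Psi(y,e)|\le C|e|$ and
$|\Psi(y,e)-\Psi(y',e')|\le C|y-y'||e|+C|e-e'|$.
Apply this to the values of $(g,f-g)$ at neighboring points.
\end{proof}

The next lemma shows that the boundary causes no loss of consistency. In particular, the boundary corrector used in \cite{CWX} is not needed.

\begin{lemma}[Reflection and consistency]\label{lem:cons}
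Assume $(R_s)$. The spatial difference quotients of $\M^n$, $\Delta_h\M^n$ and $k^{-1}\delta\M^n$ of orders $0,\dots,s+1$, and those of $k^{-2}\delta^2\M^n$ of orders $0,\dots,s$, are bounded by $C$ on $\mathbb T_h$. Moreover,
\begin{equation}\label{tau}
\bm\tau^n:=A(\Mh^n)\Delta_h\M^n-D\M^n\quad\text{satisfies}\quad\|\bm\tau^n\|_s\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem, $\m_e\in C([0,T];C^{s+3})$, and the derivatives of order $s+3$ are Lipschitz, uniformly in $t$. The equation then gives $\m_e\in C^1([0,T];C^{s+1})$.

We claim that the normal derivatives of odd order at most $s+3$ vanish on each face, say on $x_1=0$. By \eqref{inv} and $\m_e\cdot\Delta\m_e=-|\nabla\m_e|^2$,
\[
\partial_1^2\m_e=-\sum_{i\ne1}\partial_i^2\m_e+\frac{\alpha\,\partial_t\m_e+\m_e\times\partial_t\m_e}{1+\alpha^2}-|\nabla\m_e|^2\m_e .
\]
The claim holds for order one. Suppose it holds up to an odd order $l\le s+1$, and apply $\partial_1^l$. Each resulting product on the right has an odd total number of $x_1$-derivatives, with at most $l+1$ on any factor. Some factor thus carries an odd number, at most $l$, and vanishes on the face. This proves the claim for order $l+2$.

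Consequently the even extension of $\m_e$ belongs to $C^3([0,T];C^s(\mathbb T))$ and to $C^1([0,T];C^{s+1}(\mathbb T))$, and it is bounded in $W^{s+4,\infty}(\mathbb T)$ uniformly in $t$. This gives the bounds on the difference quotients. Finally, with derivatives taken at time $nk$,
\[
\bm\tau^n=A(\Mh^n)(\Delta_h\M^n-\Delta\m_e)+\big(A(\Mh^n)-A(\M^n)\big)\Delta\m_e+(\partial_t\m_e-D\M^n).
\]
By Taylor's formula, each term is the restriction of a continuous function whose $W^{s,\infty}(\mathbb T)$ norm is at most $C\eps$.
\end{proof}

We recall two properties of BDF2. With $G(v,w)=\|\nabla_hv\|_0^2+\|\nabla_h(2v-w)\|_0^2$, summation by parts gives the $G$-stability identity
\begin{equation}\label{Gid}
4k\langle Dv^n,-\Delta_hv^n\rangle=G(v^n,v^{n-1})-G(v^{n-1},v^{n-2})+\|\nabla_h\delta^2v^n\|_0^2 .
\end{equation}
Also $\delta v^j=\frac13\delta v^{j-1}+\frac23kDv^j$, so that in any norm
\begin{equation}\label{var}
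\sum_{j=1}^n\|\delta v^j\|\le\frac32\|\delta v^1\|+k\sum_{j=2}^n\|Dv^j\| .
\end{equation}

\begin{lemma}[Linear stability]\label{lem:lin}
Let each coefficient $\ba,\ba^j$ below have length between $1$ and $3$, and discrete gradient of $\ell^2$ norm at most $K$.
\begin{enumerate}
\item[(a)] If $D\bv^j=A(\ba^j)\Delta_h\bv^j+\g^j+\w^j$ and $\ba^j\cdot\w^j=0$ for $2\le j\le n$, then
\[
\|\bv^n\|_1\le C\Big(\|\bv^0\|_1+\|\bv^1\|_1+k\sum_{j=2}^n\|\g^j\|_1+\Big(\frac k\alpha\sum_{j=2}^n\|\w^j\|_0^2\Big)^{1/2}\Big).
\]
When all $\w^j$ vanish, the last term is absent and $\alpha=0$ is allowed.
\item[(b)] If $\bv-\kappa A(\ba)\Delta_h\bv=\g$ with $0<\kappa\le T$, then $\|\bv\|_1\le C\|\g\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summation by parts shows that
\begin{equation}\label{mean}
\big|\overline{A(\ba)\Delta_h\bv}\big|\le CK\|\nabla_h\bv\|_0 .
\end{equation}

(a) Test with $-4k\Delta_h\bv^j$. Since $\w^j\perp\ba^j$ and $|\ba^j|\ge1$,
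\[
4|\w^j\cdot\Delta_h\bv^j|\le4|\w^j||\ba^j\times\Delta_h\bv^j|\le4\alpha|\ba^j\times\Delta_h\bv^j|^2+\alpha^{-1}|\w^j|^2 .
\]
By \eqref{alg} and \eqref{Gid}, $G_j=G(\bv^j,\bv^{j-1})$ therefore satisfies
\[
G_j-G_{j-1}\le4k\|\g^j\|_1G_j^{1/2}+k\alpha^{-1}\|\w^j\|_0^2 .
\]
Sum up to the index in $\{1,\dots,n\}$ at which $G_j$ is largest, and solve the quadratic inequality. This bounds $\max_{j\le n}\|\nabla_h\bv^j\|_0$ by the right-hand side in (a). The averaged equation, \eqref{mean} and \eqref{var} give the same bound for $|\overline{\bv^n}|$, because $k\sum\|\w^j\|_0\le(T\alpha_0)^{1/2}(k\alpha^{-1}\sum\|\w^j\|_0^2)^{1/2}$. The first inequality of Lemma \ref{lem:calc}(a) finishes the argument.

(b) Testing with $-\Delta_h\bv$ gives $\|\nabla_h\bv\|_0\le\|\nabla_h\g\|_0$, and \eqref{mean} controls $\overline\bv$.
\end{proof}

The operator $A(\ba)\Delta_h$ is elliptic only in the directions orthogonal to $\ba$. The following lemma replaces elliptic regularity. It uses no dissipation.

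\begin{lemma}[Powers of the spatial operator]\label{lem:L}
Let $s=2p+1\ge3$, $1\le|\ba|\le3$, $\|\ba\|_s\le K$, and $L=A(\ba)\Delta_h$. Let $\ba_*$ satisfy the same hypotheses, and put $L_*=A(\ba_*)\Delta_h$. Then
\begin{align}
\|L\bv\|_l&\le C\|\bv\|_{l+2}\qquad(0\le l\le s),\label{L1}\\
\|(L^p-L_*^p)\bv\|_1&\le C\|\ba-\ba_*\|_{s-1}\|\bv\|_s,\label{L2}\\
\|\bv\|_s&\le C\big(\|L^p\bv\|_1+\|\ba\cdot\bv\|_s+\|\bv\|_0\big),\label{L3}\\
\|\bv\|_s&\le C\|\bv-\kappa L\bv\|_s\qquad(0<\kappa\le T).\label{L4}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{L1} follows from Lemma \ref{lem:calc}(b),(c). The same lemma gives $\|(L-L_*)\bv\|_l\le C\|\ba-\ba_*\|_{s-1}\|\bv\|_{l+2}$ for $l\le s-1$. Hence \eqref{L2} follows from $L^p-L_*^p=\sum_{i=0}^{p-1}L^i(L-L_*)L_*^{p-1-i}$.

Let $1\le l\le s-2$. By \eqref{inv}, $\|\Delta_h\bv\|_l\le C(\|L\bv\|_l+\|\ba\cdot\Delta_h\bv\|_l)$. Furthermore,
\[
\ba\cdot\Delta_h\bv=\Delta_h(\ba\cdot\bv)-\Delta_h\ba\cdot\bv-\sum_i\big(\partial_i^+\ba\cdot\partial_i^+\bv+\partial_i^-\ba\cdot\partial_i^-\bv\big).
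\]
Apply Lemma \ref{lem:calc}(b) to the second term with $(l_1,l_2)=(s-2,l+1)$, and to the sum with $(l_1,l_2)=(s-1,l)$. We obtain
\[
\|\bv\|_{l+2}\le C\big(\|L\bv\|_l+\|\ba\cdot\bv\|_{l+2}+\|\bv\|_{l+1}\big).
\]
Use this for $L^i\bv$ with $l=s-2i-2$, for $i=0,\dots,p-1$. We have $\ba\cdot L^i\bv=0$ when $i\ge1$, and $\|L^i\bv\|_{s-2i-1}\le C\|\bv\|_{s-1}$. Therefore
\[
\|\bv\|_s\le C\big(\|L^p\bv\|_1+\|\ba\cdot\bv\|_s+\|\bv\|_{s-1}\big),
\]
and the last inequality of Lemma \ref{lem:calc}(a) yields \eqref{L3}.

Finally let $\g=\bv-\kappa L\bv$. Then $\ba\cdot\bv=\ba\cdot\g$ and $(1-\kappa L)L^p\bv=L^p\g$. Lemma \ref{lem:lin}(b) and \eqref{L1} give $\|\bv\|_1+\|L^p\bv\|_1\le C\|\g\|_s$, so \eqref{L3} implies \eqref{L4}.
\end{proof}

\subsection{The main theorems}

Our first result concerns solvability and stability, and involves no exact solution. The unique solvability of the linear systems is \cite[Theorem 2.1]{CWX}. What is added here is the control of the length. At each grid point put $r_n=|\mt^n|$ and, for $n\ge2$,
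\begin{equation}\label{defs}
b_n=|\delta\m^{n-1}|^2,\qquad\theta_n=\frac{1-b_n}{3(1+b_n)},\qquad\eta_n=\frac{r_n|\delta^2\m^n|^2}{2(1+b_n)} .
\end{equation}

\begin{thm}\label{thm:length}
For all $k$, $h$, $\alpha$ and all unit starting values, both schemes are uniquely solvable at every step, and $|\mt^n|\ge1$ at every grid point. For $n\ge2$,
\begin{align}
\delta r_n&=\theta_n\,\delta r_{n-1}+\eta_n&&\text{in Scheme I},\label{rI}\\
r_n&=1+\eta_n&&\text{in Scheme II}.\label{rII}
\end{align}
In Scheme I, $G(\mt^n,\mt^{n-1})$ is nonincreasing, and
\begin{equation}\label{energy}
\|\nabla_h\m^n\|_0^2\le\|\nabla_h\mt^n\|_0^2\le G(\m^1,\m^0),\qquad n\ge1 .
\end{equation}
\end{thm}

\begin{proof}
Suppose that the assertions on solvability and length hold before level $n$. The square linear system for $\mt^n$ has trivial kernel by Lemma \ref{lem:lin}(b), so it has exactly one solution. Fix a grid point and write $\mt^n=r_n\m^n$. If $r_n=0$, take for $\m^n$ any unit vector; this case is about to be excluded.

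Since $\m^{n-1}\cdot\m^{n-2}=1-b_n/2$, we have $|\mh^n|^2=1+2b_n$ and
\begin{equation}\label{dots}
\begin{gathered}
\mh^n\cdot\m^{n-2}=1-b_n,\qquad\mh^n\cdot\m^{n-1}=1+\tfrac12b_n,\\
\mh^n\cdot\m^n=1+b_n-\tfrac12|\delta^2\m^n|^2 .
\end{gathered}
\end{equation}
The last identity comes from expanding $|\m^n-\mh^n|^2$. The right-hand sides of \eqref{SI} and \eqref{SII} are orthogonal to $\mh^n$. For Scheme I this gives
\[
3(1+b_n)r_n-(4+2b_n)r_{n-1}+(1-b_n)r_{n-2}=\tfrac32r_n|\delta^2\m^n|^2,
\]
which is \eqref{rI}. For Scheme II the same identity holds with $r_{n-1}$ and $r_{n-2}$ replaced by $1$. This is \eqref{rII}, and it gives $r_n\ge1$.

In Scheme I we have $r_0=r_1=1$, so solving \eqref{rI} gives
\[
r_n=1+\sum_{j=2}^n\beta_j\eta_j,\qquad\text{where}\quad\beta_n=1,\quad\beta_j=1+\theta_{j+1}\beta_{j+1}\quad(j<n).
\]
As $0\le b_j\le4$, we have $-\frac15\le\theta_j\le\frac13$. Thus $\beta_{j+1}\in[0,\frac32]$ implies $\beta_j\in[\frac7{10},\frac32]$, and every $\beta_j$ is positive. Since $\eta_j\ge0$, we conclude that $r_n\ge1$. The induction is complete.

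Testing \eqref{SI} with $-4k\Delta_h\mt^n$ and using \eqref{alg} and \eqref{Gid} shows that $G(\mt^n,\mt^{n-1})$ does not increase. For unit vectors $\bv,\w$ and $r,r'\ge1$,
\[
|r\bv-r'\w|^2=(r-r')^2+rr'|\bv-\w|^2\ge|\bv-\w|^2 .
\]
Applied to neighboring grid points, this proves \eqref{energy}.
\end{proof}

Our second result removes the step-size conditions from \cite[Theorem 2.2]{CWX}. Thanks to Theorem \ref{thm:length}, its proof needs no a priori assumption on the numerical solution.

\begin{thm}\label{thm:H1}
Let $\m^n$ be computed by Scheme I from arbitrary unit starting values, and put $E_0=\|\m^0-\M^0\|_1+\|\m^1-\M^1\|_1$. Assume either
\begin{enumerate}
\item[(i)] $(R_0)$ and $\alpha>0$, or
\item[(ii)] $(R_1)$ and $0\le\alpha\le\alpha_0$.
\end{enumerate}
Then, for all $k$ and $h$,
\begin{equation}\label{mainH1}
\max_{nk\le T}\|\m^n-\M^n\|_1\le C(k^2+h^2+E_0).
\end{equation}
The constant may depend on $\alpha$ in case (i), but not in case (ii).
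\end{thm}

\begin{proof}
By \eqref{energy}, $\|\m^n\|_1\le C(1+E_0)$. This proves \eqref{mainH1} if $E_0\ge1$. Let $E_0\le1$. Then $\|\nabla_h\mh^n\|_0\le C$, so Lemma \ref{lem:lin} applies with $\ba^n=\mh^n$.

Put $\e^n=\mt^n-\M^n$. Since $|\mt^n|\ge1=|\M^n|$, Lemma \ref{lem:calc}(d) applies to the normalization map and gives
\begin{equation}\label{proj}
\|\m^n-\M^n\|_1\le C\|\e^n\|_1 .
\end{equation}
In particular $\|\mh^n-\Mh^n\|_1\le Cy_n$, where $y_n=\|\e^{n-1}\|_1+\|\e^{n-2}\|_1+\eps$. The error equation is $D\e^n=A(\mh^n)\Delta_h\e^n+\F^n$, with
\begin{equation}\label{F}
\F^n=A(\mh^n)\Delta_h\M^n-D\M^n=\big(A(\mh^n)-A(\Mh^n)\big)\Delta_h\M^n+\bm\tau^n .
\end{equation}

\begin{itemize}
\item Estimate of $\F^n$ in case (ii). Lemmas \ref{lem:calc}(d) and \ref{lem:cons} give $\|\F^n\|_1\le Cy_n$. We take $\g^n=\F^n$ and $\w^n=0$.

\item Estimate of $\F^n$ in case (i). Now \eqref{tau} yields only $\|\F^n\|_0\le Cy_n$. We take $\g^n=Q(\mh^n)\F^n$ and $\w^n=\F^n-\g^n$. Then $\w^n\perp\mh^n$ and $\|\w^n\|_0\le Cy_n$. By \eqref{alg},
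\[
\g^n=-\big(Q(\mh^n)-Q(\Mh^n)\big)D\M^n-Q(\Mh^n)D\M^n .
\]
The first term has $H^1_h$ norm at most $Cy_n$, by Lemmas \ref{lem:calc}(d) and \ref{lem:cons}. The identities \eqref{dots} hold for any three unit vectors, and for the exact solution they give
\[
Q(\Mh^n)D\M^n=-\frac3{4k}\,|\delta^2\M^n|^2\,\frac{\Mh^n}{|\Mh^n|^2}.
\]
By Lemma \ref{lem:cons}, $\|\delta^2\M^n\|_\infty\le Ck^2$ and $\|\nabla_h\delta^2\M^n\|_\infty\le Ck$. The second term therefore has $H_h^1$ norm at most $Ck^2$, and $\|\g^n\|_1\le Cy_n$.
\end{itemize}

In both cases, Lemma \ref{lem:lin}(a) and the Cauchy-Schwarz inequality lead to
\[
\|\e^n\|_1^2\le C\Big(E_0^2+\eps^2+k\sum_{j=0}^{n-1}\|\e^j\|_1^2\Big).
\]
Level $n$ does not occur on the right, so the discrete Gronwall inequality applies for every $k$. Together with \eqref{proj}, it proves \eqref{mainH1}.
\end{proof}

Our third result gives the full rate in stronger norms, for both schemes.

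\begin{thm}\label{thm:Hs}
Let $s\ge3$ be odd, assume $(R_s)$, and let $0\le\alpha\le\alpha_0$. Let $\m^n$ be computed by Scheme I or Scheme II from unit starting values with
\begin{equation}\label{start}
\|\m^0-\M^0\|_s+\|\m^1-\M^1\|_s\le K_0(k^2+h^2).
\end{equation}
Then, for all $k$ and $h$,
\begin{equation}\label{mainHs}
\max_{nk\le T}\|\m^n-\M^n\|_s\le C(k^2+h^2).
\end{equation}
In particular,
\begin{equation}\label{mainmax}
\max_{nk\le T}\big(\|\m^n-\M^n\|_\infty+\|\nabla_h(\m^n-\M^n)\|_\infty\big)\le C(k^2+h^2).
\end{equation}
The constant depends only on $s$, $T$, $\alpha_0$, $K_0$ and the norm of $\m_e$ in $(R_s)$.
\end{thm}

\begin{proof}
Estimate \eqref{mainmax} follows from \eqref{mainHs} and Lemma \ref{lem:calc}(a). We first prove \eqref{mainHs} for $\eps\le\eps_0$, where $\eps_0\le1$ is a small constant with the same dependence as $C$. It will be decreased finitely many times.

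Write $s=2p+1$, $\e^j=\mt^j-\M^j$ and $L_j=A(\mh^j)\Delta_h$. For $j\ge2$,
\begin{equation}\label{err}
D\e^j=L_j\e^j+\F^j+k^{-1}\bm\rho^j .
\end{equation}
Here $\F^j$ is given by \eqref{F}. In Scheme I we have $\bm\rho^j=0$, and in Scheme II
\[
\bm\rho^j=2(\m^{j-1}-\mt^{j-1})-\tfrac12(\m^{j-2}-\mt^{j-2}).
\]
Put $X_j=\eps+\max_{0\le i\le j}\|\e^i\|_s$. Fix $n\ge2$ and make the a priori assumption
\begin{equation}\label{apriori}
X_{n-1}\le\eps^{1/2},\qquad\sum_{i=1}^{n-1}\|\delta\e^i\|_{s-1}\le1 .
\end{equation}
It holds for $n=2$ by \eqref{start}, if $\eps_0$ is small. We shall show that it implies $X_n\le C\eps$, and then recover it with $n$ in place of $n-1$. Throughout, $2\le j\le n$.

\smallskip
\emph{A rough bound at the new level.}
By Theorem \ref{thm:length} and Lemma \ref{lem:calc}(c),
\begin{equation}\label{bd}
\|\mt^i\|_s+\|\m^i\|_s+\|r_i\|_s\le C,\qquad\|\m^i-\M^i\|_s\le C\|\e^i\|_s
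\end{equation}
for $i\le n-1$. Hence Lemma \ref{lem:L} applies to $L_j$, and with \eqref{tau} we find
\begin{equation}\label{Fs}
\|\mh^j-\M^j\|_s+\|\F^j\|_s+\|\bm\rho^j\|_s\le CX_{j-1}.
\end{equation}
Rewrite \eqref{err} as
\[
\e^j-\tfrac23kL_j\e^j=\tfrac43\e^{j-1}-\tfrac13\e^{j-2}+\tfrac23(k\F^j+\bm\rho^j).
\]
Then \eqref{L4} gives, for small $\eps_0$,
\begin{equation}\label{rough}
X_j\le CX_{j-1}\le C\eps^{1/2}\le1 .
\end{equation}
Thus \eqref{bd} holds for $i=n$ as well. Define
\[
\omega_i=k+\|\delta\e^i\|_{s-1},\qquad W_j=\sum_{i=\max(1,j-3)}^j\omega_i,\qquad S_n=\sum_{j=2}^nW_jX_{j-1}.
\]
From \eqref{apriori}, \eqref{rough} and Lemmas \ref{lem:calc}(c) and \ref{lem:cons} we get
\begin{equation}\label{weights}
\sum_{j=2}^nW_j\le4(T+3),\qquad\|\delta\m^i\|_{s-1}\le C\|\delta\mt^i\|_{s-1}\le C\omega_i\quad(1\le i\le n).
\end{equation}

\smallskip
\emph{Estimate of the normal part.}
The factor $r_j/(1+b_j)$ in \eqref{defs} is bounded in $H_h^s$. Also $\|\delta^2\m^j\|_s\le C(k^2+X_j)\le CX_{j-1}$. The second estimate in Lemma \ref{lem:calc}(b) therefore gives
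\begin{equation}\label{eta}
\|\eta_j\|_s\le C\|\delta^2\m^j\|_{s-1}\|\delta^2\m^j\|_s\le C(\omega_j+\omega_{j-1})X_{j-1}.
\end{equation}
In Scheme II, $\mt^i-\m^i$ equals $\eta_i\m^i$ for $i\ge2$, by \eqref{rII}, and vanishes for $i\le1$. Since $k\le W_j$, it follows for both schemes that
\begin{equation}\label{force}
k\|\F^j\|_s+\|\bm\rho^j\|_s\le CW_jX_{j-1}.
\end{equation}

In Scheme I, $\theta_j-\frac13=-\frac{2b_j}{3(1+b_j)}$, so that
\[
\|\theta_j-\tfrac13\|_s\le C\|\delta\m^{j-1}\|_s^2\le C(k+X_{j-1})^2\le C\eps .
\]
For small $\eps_0$, \eqref{rI} then gives $\|\delta r_j\|_s\le\frac12\|\delta r_{j-1}\|_s+\|\eta_j\|_s$. Summing, and using $r_0=r_1=1$, we obtain
\[
\|r_n-1\|_s\le2\sum_{j=2}^n\|\eta_j\|_s\le CS_n .
\]
For Scheme II this bound is immediate from \eqref{rII}. Expanding $r_n^2=|\M^n+\e^n|^2$ shows that
\[
\mh^n\cdot\e^n=\tfrac12(r_n^2-1)+\big(\mh^n-\M^n-\tfrac12\e^n\big)\cdot\e^n .
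\]
By \eqref{bd}, \eqref{Fs} and \eqref{rough}, we conclude that
\begin{equation}\label{normal}
\|\mh^n\cdot\e^n\|_s\le CS_n+C\eps^{1/2}\|\e^n\|_s .
\end{equation}

\smallskip
\emph{Estimate of the tangential part.}
Set $L_0=L_1=L_2$ and $\z^i=L_i^p\e^i$ for $0\le i\le n$. By \eqref{L1} and \eqref{start}, $\|\z^0\|_1+\|\z^1\|_1\le C\eps$. Applying $L_j^p$ to \eqref{err}, we find $D\z^j=L_j\z^j+\g^j$, where
\[
k\g^j=L_j^p(k\F^j+\bm\rho^j)+2(L_j^p-L_{j-1}^p)\e^{j-1}-\tfrac12(L_j^p-L_{j-2}^p)\e^{j-2}.
\]
For $i\ge3$ we have $\delta\mh^i=2\delta\m^{i-1}-\delta\m^{i-2}$. By \eqref{weights}, the vector fields defining $L_j$, $L_{j-1}$ and $L_{j-2}$ thus differ by at most $CW_j$ in $H_h^{s-1}$. Hence \eqref{L1}, \eqref{L2} and \eqref{force} give $k\|\g^j\|_1\le CW_jX_{j-1}$. Apply Lemma \ref{lem:lin}(a), with $\w^j=0$, to the equation for $\z^j$ and to \eqref{err}. The result is
\begin{equation}\label{tangent}
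\|L_n^p\e^n\|_1+\|\e^n\|_1\le C(\eps+S_n).
\end{equation}

\smallskip
\emph{The error bound.}
Insert \eqref{normal} and \eqref{tangent} into \eqref{L3}. For small $\eps_0$ the term $C\eps^{1/2}\|\e^n\|_s$ is absorbed, and $\|\e^n\|_s\le C(\eps+S_n)$. Assumption \eqref{apriori} implies the same assumption at every earlier level. With $S_1=0$, we therefore have $X_i\le C(\eps+S_i)$ for $1\le i\le n$. It follows that
\[
\eps+S_j=\eps+S_{j-1}+W_jX_{j-1}\le(1+CW_j)(\eps+S_{j-1}),
\]
and \eqref{weights} yields
\begin{equation}\label{X}
X_n\le C\eps .
\end{equation}

\smallskip
\emph{Recovery of the a priori assumption.}
By \eqref{X}, $X_n\le\eps^{1/2}$ for small $\eps_0$. Next, \eqref{err}, \eqref{L1}, \eqref{force} and \eqref{X} give $k\|D\e^j\|_{s-2}\le CW_j\eps$. Using \eqref{var} and \eqref{weights} for the first sum, and \eqref{X} for the second, we obtain
\[
\sum_{i=1}^n\|\delta\e^i\|_{s-2}\le C\eps,\qquad\sum_{i=1}^n\|\delta\e^i\|_s\le Ck^{-1}\eps .
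\]
The intermediate norm can now be bounded in two ways by Lemma \ref{lem:calc}(a). Interpolation and the Cauchy-Schwarz inequality give $Ck^{-1/2}\eps$, and the inverse inequality gives $Ch^{-1}\eps$. Therefore
\[
\sum_{i=1}^n\|\delta\e^i\|_{s-1}\le C\min(k^{-1/2},h^{-1})(k^2+h^2)\le C(k^{3/2}+h).
\]
This is at most $1$ for small $\eps_0$, whatever the ratio of $k$ to $h$. The induction closes, and \eqref{X} and \eqref{bd} prove \eqref{mainHs} for $\eps\le\eps_0$.

\smallskip
\emph{The remaining step-sizes.}
If $\eps>\eps_0$, it suffices to show $\|\m^n\|_s\le C$. If $h^2\ge\eps_0/2$, this follows from $|\m^n|=1$ and the inverse inequality. Otherwise $k^2\ge\eps_0/2$, and there are at most $T(2/\eps_0)^{1/2}$ steps. The starting values are bounded in $H_h^s$, because $\eps\le T^2+1$. In either scheme, $\mt^n-\frac23kL_n\mt^n$ is a fixed linear combination of fields at the two preceding levels. By \eqref{L4}, Theorem \ref{thm:length} and Lemma \ref{lem:calc}(c), an $H_h^s$ bound at those levels gives one for $\mt^n$ and $\m^n$, independent of $k$, $h$ and $\alpha$. A bounded number of repetitions finishes the proof.
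\end{proof}

\begin{remark}
The Neumann condition was used only to pass to the torus. The three theorems therefore hold for periodic boundary conditions too.
\end{remark}

\section{Examples}\label{sec:examples}

We give two analytical examples. The first verifies \eqref{start} for the starting procedure suggested in \cite{CWX}. The second shows that \eqref{start} cannot be weakened to the $H_h^1$ condition used there.

\begin{example}[One semi-implicit Euler step]
Assume $(R_s)$ with $s\ge1$ odd. Take $\m^0=\M^0$ and $\m^1=\bv/|\bv|$, where
\[
\bv-kL\bv=\M^0,\qquad L=A(\M^0)\Delta_h .
\]
Since $\M^0\cdot\bv=1$, we have $|\bv|\ge1$. Moreover,
\[
(1-kL)(\bv-\M^1)=k\big(L\M^1-k^{-1}\delta\M^1\big).
\]
Taylor's formula, applied to the even extension as in Lemma \ref{lem:cons}, bounds the right-hand side by $Ck(k+h^2)$ in $H_h^s$. By \eqref{L4}, or Lemma \ref{lem:lin}(b) if $s=1$, we get $\|\bv-\M^1\|_s\le C\eps$. Lemma \ref{lem:calc}(c),(d) then gives $\|\m^1-\M^1\|_s\le C\eps$. So Theorems \ref{thm:H1}(ii) and \ref{thm:Hs} give second-order convergence for a method that uses only the initial datum. If $\m_e\in C^\infty(\overline\Omega\times[0,T])$, both schemes have error $\mathcal O(k^2+h^2)$ in every discrete Sobolev norm.
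\end{example}

\begin{example}[A single reversed spin in 3-D]
Let $d=3$ and $\m_e\equiv(0,0,1)^T$. Let $\m^0=\m^1$ equal $\m_e$ except at one grid point of $\Omega$, where the sign is reversed. All vectors involved are parallel, so both schemes give $\m^n=\m^0$ for every $n$. Here $E_0\le Ch^{1/2}$, which is $\mathcal O(k^2)$ when $h\le k^4$. In that regime the $H_h^1$ error is $\mathcal O(k^2)$, as Theorem \ref{thm:H1} asserts, while $\|\m^n-\M^n\|_\infty=2$ for all $n$. Thus \eqref{mainmax} can fail if the starting errors are measured only in $H_h^1$. The example also shows that Theorem \ref{thm:H1} covers cases in which the a priori $W_h^{1,\infty}$ bound of \cite{CWX} is false.
\end{example}

\section{Conclusions}\label{sec:conclusions}

The second-order estimate of Chen, Wang and Xie requires no condition on the step-sizes, because the intermediate magnetization always has length at least one. For smooth solutions the same rate holds in all discrete Sobolev norms and in $W_h^{1,\infty}$, uniformly down to zero damping, whether or not the projected values enter the backward difference.

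For Scheme II we have proved neither an energy bound for arbitrary data nor the analogue of Theorem \ref{thm:H1}; our result for that scheme requires $(R_3)$ and starting errors measured in $H_h^3$. As in \cite{CWX}, the analysis is confined to the exchange field on a box. The length bound itself holds for any effective field, since its proof uses only that the right-hand side of the scheme is orthogonal to $\mh^n$.

\end{document}
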